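# A short proof that at most 24 translates touch a starlike disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lángi proved that at most 35 pairwise nonoverlapping translates of a starlike disk can touch it. We give a short, self-contained proof of the stronger bound 24. In suitable coordinates, the translation vectors lie in fourteen unit squares, and no square contains three of them. This gives 28, and one further observation gives 24. The proof applies to every compact starlike planar set that is the closure of its interior.

## 1. Introduction

Two planar sets *overlap* if their interiors meet, and *touch* if they meet without overlapping. The *Hadwiger number* $H(S)$ is the largest number of pairwise nonoverlapping translates of $S$ that touch $S$. A *disk* is a planar set homeomorphic to the closed unit disk. A set $S$ is *starlike* if, for a suitable choice of origin, $tS\subset S$ for all $0\le t\le 1$.

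**Previous results.** Grünbaum [5] proved that $H=8$ for parallelograms and $H=6$ for all other convex disks. Cheong and Lee [4] showed that $H$ is unbounded over all disks. A. Bezdek, K. Kuperberg and W. Kuperberg [3] conjectured that $H(S)\le 8$ for starlike disks, and A. Bezdek [2] proved $H(S)\le 75$. Lángi proved $H(S)\le 12$ for centrally symmetric starlike disks [6], and $H(S)\le 35$ for all starlike disks [7, Theorem 1]. To my knowledge, 35 is the best previous general bound, and [7] contains its only proof.

**What is new.** Call $S\subset\mathbb R^2$ a *starlike region* if it is nonempty, compact, starlike, and equal to the closure of its interior. Every starlike disk is a starlike region.

**Theorem.** *Every starlike region $S$ satisfies $H(S)\le 24$.*

The main contribution is the simplicity of the proof. The proof in [7] uses case analyses to show that the translation vectors are in convex position and have the same cyclic order as the contact points. It then extracts a separated subfamily with the help of a lemma from [2], and applies perimeter theorems of Gołąb and of Fáry and Makai. We need none of these steps and use no outside result. The bound 28, which already implies Lángi's theorem, is complete at the end of Section 3.

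The use of difference sets goes back to Minkowski, and the choice of a basis of maximal determinant to Auerbach. The idea of limiting how deeply translates can nest is already present in [2] and [7]. Stacks of nested stars also appear, for a different packing problem, in [1].

## 2. Vectors that force an overlap

Let $S$ be a starlike region with respect to the origin, and put
$$U=\operatorname{int}S-\operatorname{int}S .$$
Then $0\in U=-U$, and $S+x$ overlaps $S+y$ exactly when $x-y\in U$.

Think of the segments $[0,p]$, for $p\in S$, as spokes. The first lemma says, in particular, that spokes of nonoverlapping translates cannot cross.

**Lemma 1.** *If $p,q\in S$ are linearly independent and $s,t\in[0,1)$, then $sp-tq\in U$.*

*Proof.* For $0<\sigma<1$, the set $\sigma\operatorname{int}S$ is an open subset of $S$. Hence
$$\sigma u-\tau v\in U\qquad\text{for all } u,v\in\operatorname{int}S \text{ and } \sigma,\tau\in(0,1). \tag{1}$$
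If $s,t>0$, take interior points $u,v$ sufficiently close to $p,q$. Then $sp-tq=\sigma u-\tau v$ with $\sigma,\tau$ close to $s,t$, and (1) applies.

Since $0\in U=-U$, it remains to treat $sp$ with $0<s<1$. One of the open half-planes bounded by the line $\mathbb Rp$ contains interior points of $S$ arbitrarily close to $p$. Fix $v\in\operatorname{int}S$ in this half-plane, and let $u\in\operatorname{int}S$ tend to $p$ within it. Then $u=\lambda p+\mu v$ with $\lambda\to1$ and $\mu\to0^+$. So (1) eventually applies to $sp=(s/\lambda)u-(s\mu/\lambda)v$. ∎

Choose two points of $S$ whose determinant has the largest absolute value. They are linearly independent, and we take them as the coordinate basis $e_1,e_2$. By maximality, every $p=(p_1,p_2)\in S$ satisfies $|p_1|=|\det(p,e_2)|\le1$ and $|p_2|=|\det(e_1,p)|\le 1$. Thus
$$e_1,e_2\in S\subset[-1,1]^2. \tag{2}$$

Inequalities between vectors are required to hold in both coordinates. For example, $a<b$ means $a_1<b_1$ and $a_2<b_2$. Write $\mathbf 1=(1,1)$, and let $Q=\{a:0<a<\mathbf 1\}$ be the open unit square.

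**Lemma 2.** *Let $a\notin U$.*

- **(A)** *If $|a_1|<1$ and $|a_2|<1$, then $a\in Q$ or $a\in -Q$.*
- **(B)** *There is no $p\in S$ with $0<a<p$.*
- **(C)** *If $a\in Q$, $q\in S$, $0<t<1$ and $a+tq<\mathbf 1$, then $a+tq>0$.*

*Proof.* In each case we assume the contrary and obtain $a\in U$ from Lemma 1.

(A) Here $a_1a_2\le0$, so $a=\pm(se_1-te_2)$ with $s,t\in[0,1)$.

(B) Put $t=\max(a_1/p_1,\,a_2/p_2)\in(0,1)$. Then $tp-a=se_i$ for some $i$ and some $s\in[0,1)$, so $a=tp-se_i$. The vectors $p$ and $e_i$ are independent because $p>0$.

(C) The segment from $a$ to $a+tq$ lies in $\{w:w<\mathbf 1\}$ and meets the boundary of the positive quadrant. So $a=se_i-\tau q$ for some $i$, some $s\in[0,1)$ and some $\tau\in(0,t]$. The vectors $e_i$ and $q$ are independent because $a$ is not on a coordinate axis. ∎

## 3. Fourteen squares

Let $S+x$, for $x\in X$, be pairwise nonoverlapping translates touching $S$. This means that
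$$X\subset(S-S)\setminus U,\qquad x-y\notin U\ \text{ for distinct }x,y\in X. \tag{3}$$
In particular, $X\subset[-2,2]^2$.

**Lemma 3.** *Let $C$ be either $Q$ or $[1,2]\times J$, where $J$ is a half-open interval of length 1. Then $|X\cap C|\le2$.*

*Proof.* Suppose that $x,y,z\in X\cap C$ are distinct. Their second coordinates differ by less than 1, so by (A) their first coordinates are distinct. Say $x_1<y_1<z_1$, and put
$$a=y-x,\qquad b=z-y.$$
Then $a,b\notin U$ and $0<a_1,b_1<1$, so (A) gives $a,b\in Q$. Also $a_2+b_2<1$.

Write $z=p-q$ with $p,q\in S$. We may assume that $p_1\le x_1$. Indeed, if $C=[1,2]\times J$, then $p_1\le1\le x_1$. If $C=Q$, then (B) applied to $x$ gives $p_i\le x_i$ for some $i$, and since $a+b<\mathbf 1$ in this case, we may interchange the coordinates if necessary.

It follows that $-q_1=z_1-p_1\ge a_1+b_1$. Hence the positive numbers
$$s=a_1/|q_1|,\qquad t=b_1/|q_1|$$
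satisfy $s+t\le1$, and each is less than 1. The points $a+sq$ and $b+tq$ have first coordinate 0. By (C), each therefore has second coordinate at least 1. Adding, and using $q_2\le1$, we get
$$2\le(a_2+b_2)+(s+t)q_2<1+1,$$
a contradiction. ∎

Conditions (2) and (3) are preserved when $X$ is replaced by $-X$, and when the two coordinates are interchanged. So Lemma 3 shows that each of the seven squares
$$Q,\qquad R_k=[1,2]\times(k-1,k],\qquad T_k=[-k,1-k)\times[1,2]\qquad(k=0,1,2),$$
and each of their seven negatives, contains at most two points of $X$. They are arranged in $[-2,2]^2$ as follows:

$$
\begin{array}{|c|c|c|c|}
\hline
T_2 & T_1 & T_0 & R_2\\ \hline
-R_0 & & Q & R_1\\ \hline
-R_1 & -Q & & R_0\\ \hline
-R_2 & -T_0 & -T_1 & -T_2\\ \hline
\end{array}
$$

The $R_k$ cover $[1,2]\times(-1,2]$, and the $T_k$ cover $[-2,1)\times[1,2]$. These two strips and their negatives cover $[-2,2]^2\setminus(-1,1)^2$. By (A), all remaining points of $X$ lie in $Q\cup(-Q)$. Therefore
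$$|X|\le14\cdot2=28 .$$

## 4. From 28 to 24

**Lemma 4.** *The set $Y=X\cap(Q\cup R_2)$ has at most two points.*

*Proof.* By Lemma 3, we may assume that $Y$ meets both $Q$ and $R_2$. By (A), the set $X\cap Q$ is totally ordered by $<$. Let $x$ be its least point.

Consider any $z\in X\cap R_2$, and write $z=p-q$ with $p,q\in S$. Since $p\le\mathbf 1\le z$, we have $q\le0$. By (C), $x+tq>0$ for all $0<t<1$, so $x+q\ge0$. Equivalently,
$$z-x\le p. \tag{4}$$
In particular, $z<2\cdot\mathbf 1$. Thus $X\cap R_2\subset[1,2)^2$, and by (A) this set is also totally ordered.

Every point of $Q$ is less than every point of $R_2$, so $Y$ is totally ordered. Now let $z$ be its greatest point. A third point $y\in Y$ would satisfy $x<y<z$, and (4) would give
$$0<z-y<z-x\le p.$$
Since $z-y\notin U$, this contradicts (B). ∎

Applying Lemma 4 to $-X$ gives the same bound for $(-Q)\cup(-R_2)$. The other ten squares contain at most two points each. Hence $|X|\le2+2+10\cdot2=24$, which proves the Theorem. ∎

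## 5. Two examples

These examples are not needed for the proof.

**For starlike regions, 24 cannot be lowered below 18.** Let $u_0,\dots,u_5$ be the shortest nonzero vectors of the regular triangular lattice, in counterclockwise order and indexed modulo 6. Consider the pinwheel
$$P=\bigcup_{k=0}^5\operatorname{conv}\Bigl\{0,\ u_k,\ \tfrac13(u_k+u_{k+1})\Bigr\}.$$
Cut each triangle of the lattice tiling into three pieces by joining its centroid to its vertices. Each piece is a lattice translate of exactly one of the six triangles of $P$. Hence the lattice translates of $P$ tile the plane.

Since $P$ contains $0$ and all $\pm u_k$, the set $P-P$ contains the 18 lattice vectors $u_k$, $2u_k$ and $u_k+u_{k+1}$. Therefore $H(P)\ge18$.

The starlike region $P$ is not a disk, because removing the origin disconnects it. So the optimal bound for starlike regions lies between 18 and 24. A proof of the conjectured bound 8 for starlike disks, which we do not obtain, must use a property of disks that is not used here.

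**The position of the square in Lemma 3 matters.** The chevron
$$V=\{(\xi,\eta):|\xi|\le1,\ 3|\xi|\le\eta\le3|\xi|+1\}$$
is a disk, starlike about the origin. Its translates by $(2j,k)$, for $j,k\in\mathbb Z$, tile the plane. The eight with $\max(|j|,|k|)=1$ touch $V$. In the basis $e_1=(1,4)$, $e_2=(-1,4)$, the three translation vectors $(2,k)$, for $k=-1,0,1$, have coordinates $(1+k/8,\,-1+k/8)$. So an arbitrarily placed unit square can contain three points of $X$.

In the original coordinates, both $(2,0)$ and $(2,1)$ lie in the interior of the convex hull of $V+(2,-1)$. Thus the assertion that such an interior contains at most one other translation vector, as worded in Lemma 3 of the arXiv version of [7], needs an additional hypothesis. Our proof does not rely on that assertion.
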